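\documentclass[11pt,oneside,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathscr E(\mathbb R^n)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[The two-snapshot theorem for the EPD equation]{A Short Proof of the Two-Snapshot Theorem for the Euler-Poisson-Darboux Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35L05, Secondary: 33C10, 44A35}

\begin{document}

\maketitle

\begin{abstract}
Wang, Kakehi, Gonzalez and Christensen proved that two compatible smooth functions are the snapshots, at times $r$ and $s$, of a unique even solution of the generalized Euler-Poisson-Darboux (EPD) equation, as long as $r/s$ is not too well approximated by quotients of zeros of a Bessel function $j_\nu$. We derive this theorem, for all admissible complex parameters, from the Wronskian formula and the product formula for $j_\nu$. The proof needs no asymptotic expansions, no lower bounds for Bessel functions, no corona-type theorem and no spectral synthesis. The identity on which it rests also shows that the condition on $r/s$ is necessary.
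\end{abstract}

\section{Introduction}

Write $M^tf(x)$ for the average of a function $f\in\E=C^\infty(\mathbb R^n)$ over the sphere with center $x$ and radius $t$. Given two radii $r,s>0$, one may ask which pairs $(g,h)$ have the form $(M^sf,M^rf)$. Since mean value operators commute, such a pair satisfies $M^rg=M^sh$. The question is whether this \emph{compatibility condition} is the only obstruction. The companion question, whether $g$ and $h$ determine $f$, is answered by the two-radius theorem (see Zalcman \cite{Zalcman}).

The function $u(x,t)=M^tf(x)$ solves the case $\alpha=0$ of the generalized EPD equation
\begin{equation}\label{E:EPD}
\Delta_xu=\frac{\partial^2u}{\partial t^2}+\frac{n-1+2\alpha}{t}\,\frac{\partial u}{\partial t},
\end{equation}
so we are asking for a solution with prescribed \emph{snapshots} at two times. Wang, Kakehi, Gonzalez and Christensen \cite{WKGC} settled this problem for complex $\alpha$, following their work \cite{GKCW} on the wave equation. Let $\nu=\alpha+(n-2)/2$. Their main theorem says that every compatible pair comes from a unique solution if $r/s$ is neither a quotient of zeros of the normalized Bessel function $j_\nu$ nor a Liouville-type limit of such quotients. The purpose of this paper is to give a simpler proof.

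What has to be shown is that $j_\nu(rz)$ and $j_\nu(sz)$ generate the unit ideal in an algebra of Fourier transforms. In \cite{WKGC}, Hankel's expansion and the position of the large zeros are used to bound $|j_\nu(rz)|+|j_\nu(sz)|$ from below throughout the plane. The conclusion is then drawn from a corona-type theorem in $\mathbb C^n$ (\cite{Ehrenpreis}, Sec.~XI.1; see also \cite{HormanderGen}), and uniqueness is obtained from Schwartz's theorem on spectral synthesis. Explicit solutions of such Bezout equations, based on residues and interpolation and again on lower bounds, go back to Berenstein, Taylor and Yger \cite{BTY,BY}. Closest to our argument is the work of Volchkova and Volchkov \cite{VV1,VV2}, who recover a distribution from its means over spheres, or balls, of two radii by a series indexed by \emph{pairs} of Bessel zeros. The idea of summing over pairs, with the differences of their squares as denominators, is taken from there.

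Our simplification is to work with the partial fractions of $j_\nu'/j_\nu$ instead of the residues of $1/j_\nu$. The former expansion comes directly from the product formula, and the Wronskian formula shows that the extra factor $j_\nu'$ is harmless. Thus only upper bounds are needed, and the hypothesis on $r/s$ serves just to make one double series converge.

Section~\ref{S:EPD} fixes the notation. Section~\ref{S:Bessel} contains three short lemmas on Bessel functions and their zeros, and Section~\ref{S:multipliers} recalls how to pass from entire functions to convolution operators. In Section~\ref{S:snapshot} we prove the main theorem. We then show that the same identity yields the converse theorem and the two-radius uniqueness theorem of \cite{WKGC}.

\section{The Generalized Euler-Poisson-Darboux Equation}\label{S:EPD}

Throughout, $n\geq2$, $\alpha\in\mathbb C$, and $\nu=\alpha+(n-2)/2$ is not a negative integer. These are the standing assumptions of \cite{WKGC}. The normalized Bessel function
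$$
j_\mu(z)=(z/2)^{-\mu}J_\mu(z)=\sum_{k=0}^\infty\frac{(-z^2/4)^k}{k!\,\Gamma(k+\mu+1)}
$$
is entire in $(\mu,z)$ and even in $z$, and $j_\nu(0)\neq0$. For $t>0$, let $m^t_\alpha\in\mathscr E'(\mathbb R^n)$ be the distribution with Fourier-Laplace transform
\begin{equation}\label{E:FT}
(m^t_\alpha)^\sim(\zeta)=\Gamma(\nu+1)\,j_\nu\bigl(t(\zeta\cdot\zeta)^{1/2}\bigr),\qquad\zeta\in\mathbb C^n.
\end{equation}
This is the fundamental solution of \eqref{E:EPD} (see \cite{Bresters}). Convolution with it averages over spheres when $\alpha=0$ and over balls when $\alpha=1$. The smooth solutions of \eqref{E:EPD} that are even in $t$ are the functions $u(\cdot,t)=f*m^t_\alpha$ with $f\in\E$ (\cite{WKGC}, Sec.~3). We mention this only as motivation. Here, as in \cite{WKGC}, the theorems are stated in terms of convolutions, and \eqref{E:FT} is all that we use about $m^t_\alpha$.

\section{Bessel functions and their zeros}\label{S:Bessel}

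\subsection{Preliminaries on Bessel functions}

Let $\A$ be the algebra of even entire functions $F$ on $\mathbb C$ such that
\begin{equation}\label{E:growth}
|F(z)|\leq C(1+|z|)^k\,e^{R|\im z|}
\end{equation}
for some $C,k,R\geq0$. It is invariant under the dilations $z\mapsto tz$, $t>0$. We write $(F,G)$ for the ideal of $\A$ generated by $F$ and $G$.

We use the following classical formulas (\cite{DLMF}, Secs.~10.4--10.6 and 10.9):
\begin{gather}
j_\mu(z)=\frac{1}{\sqrt\pi\,\Gamma(\mu+\frac12)}\int_{-1}^1(1-u^2)^{\mu-\frac12}\cos zu\,du\qquad(\re\mu>-\tfrac12),\label{E:Poisson}\\
j_{\mu-1}=\mu j_\mu-\frac{z^2}{4}\,j_{\mu+1},\qquad j_\mu'=-\frac z2\,j_{\mu+1},\label{E:recurrence}\\
j_\mu\,j_{-\mu-1}+\frac{z^2}{4}\,j_{\mu+1}\,j_{-\mu}=-\frac{\sin\pi\mu}{\pi},\label{E:Wronskian}
\end{gather}
together with $j_{-k}=(-z^2/4)^kj_k$ for integers $k\geq0$. Formula \eqref{E:Wronskian} is the Wronskian of $J_\mu$ and $J_{-\mu}$; for $\mu=-1/2$ it reduces to $\cos^2z+\sin^2z=1$.

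By \eqref{E:Poisson}, both $j_\mu$ and $\partial j_\mu/\partial\mu$ satisfy \eqref{E:growth} with $R=1$ when $\re\mu>-1/2$. The recurrence in \eqref{E:recurrence} and its $\mu$-derivative extend this to every $\mu\in\mathbb C$.

\begin{lemma}\label{T:Wronskian}
We have $(j_\nu,j_{\nu+1})=\A$.
\end{lemma}

\begin{proof}
If $\nu$ is not an integer, put $\mu=\nu$ in \eqref{E:Wronskian}. If $\nu\geq0$ is an integer, then all four of $j_\nu,\,j_{\nu+1},\,j_{-\nu},\,j_{-\nu-1}$ lie in the ideal. Differentiate \eqref{E:Wronskian} with respect to $\mu$ at $\mu=\nu$. Each term on the left retains one of these four factors, and the right side becomes $\pm1$.
\end{proof}

Let $Z$ be the set of zeros of $j_\nu$. Then $Z=-Z$ and $0\notin Z$, and the zeros are simple by Lemma~\ref{T:Wronskian} and \eqref{E:recurrence}. The entire function $j_\nu(\sqrt w)$ has order at most $1/2$, so Hadamard's factorization theorem gives
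\begin{equation}\label{E:product}
\sum_{a\in Z}|a|^{-2}<\infty,\qquad j_\nu(z)=j_\nu(0)\prod_{\{a,-a\}\subset Z}\Bigl(1-\frac{z^2}{a^2}\Bigr).
\end{equation}

For $a\in Z$ we introduce the even entire function
$$
q_a(z)=\frac{j_\nu(z)}{a^2-z^2}.
$$
If $F$ is entire and $F(a)=0$, then $|F(z)/(z-a)|\leq\max_{|w-z|\leq2}|F(w)|$. This is clear when $|z-a|\geq1$, and otherwise follows from the maximum principle on the unit disc about $a$. Applying it at $a$ and then at $-a$, we get
\begin{equation}\label{E:uniform}
|q_a(z)|\leq\max_{|w-z|\leq4}|j_\nu(w)|\leq C(1+|z|)^k\,e^{|\im z|},
\end{equation}
with $C$ and $k$ independent of $a$. Hence any series of the $q_a$ with absolutely summable coefficients defines an element of $\A$. In particular, $\A$ contains the functions
$$
S_N=\sum_{a\in Z}a^{-2N}q_a,\qquad N=1,2,\ldots.
$$

\begin{lemma}\label{T:SN}
We have $(j_\nu,S_N)=\A$ for every $N\geq1$.
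\end{lemma}

\begin{proof}
Logarithmic differentiation of \eqref{E:product} gives $j_\nu'=-z\sum_{a\in Z}q_a$. By \eqref{E:recurrence}, the sum $S_0=\sum_{a\in Z}q_a$ therefore equals $j_{\nu+1}/2$, and $(j_\nu,S_0)=\A$ by Lemma~\ref{T:Wronskian}. Since $(a^2-z^2)q_a=j_\nu$, we have for $N\geq0$
$$
S_N=z^2S_{N+1}+\Bigl(\sum_{a\in Z}a^{-2N-2}\Bigr)j_\nu.
$$
Thus $(j_\nu,S_N)\subset(j_\nu,S_{N+1})$, and the lemma follows by induction.
\end{proof}

\subsection{Liouville-type numbers related to Bessel functions}

\begin{definition}[\cite{WKGC}]
A number $\rho$ is \emph{$j_\nu$-rational} if $\rho=a/b$ with $a,b\in Z$. It is \emph{$j_\nu$-Liouville} if it is not $j_\nu$-rational and, for each positive integer $N$, the inequality $|\rho-a/b|<|b|^{-N}$ has a solution $a,b\in Z$ with $|b|>1$.
\end{definition}

Fix $r,s>0$. The small denominators of our problem are the numbers
$$
d(a,b)=s^2a^2-r^2b^2,\qquad a,b\in Z.
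$$

\begin{lemma}\label{T:denominators}
The ratio $\rho=r/s$ is neither $j_\nu$-rational nor $j_\nu$-Liouville if and only if there are $c,M>0$ such that
\begin{equation}\label{E:Dioph}
|d(a,b)|\geq c\,|b|^{-M}\qquad\text{for all }a,b\in Z.
\end{equation}
\end{lemma}

\begin{proof}
If $\rho$ is neither, there are $c_0,N>0$ with $|sa-rb|\geq c_0|b|^{-N}$ for all $a,b\in Z$. For $|b|>1$ this follows from the definition. For each of the finitely many remaining $b$, the point $rb$ lies outside the closed set $sZ$. Multiplying the inequalities for $a$ and $-a$ gives \eqref{E:Dioph}.

Conversely, \eqref{E:Dioph} rules out $\rho=a/b$. If $|b|>1$ and $|\rho-a/b|<|b|^{-N}$, it gives $c|b|^{-M}\leq s^2(2\rho+1)|b|^{2-N}$. This is impossible for large $N$, because $\inf\{|b|:b\in Z,\ |b|>1\}>1$.
\end{proof}

\section{Bessel Fourier-multipliers}\label{S:multipliers}

Let $\zeta\in\mathbb C^n$ and $z^2=\zeta\cdot\zeta$. Then $|z|\leq\|\zeta\|$ and
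$$
2(\im z)^2=|z|^2-\re z^2\leq\|\zeta\|^2-\re(\zeta\cdot\zeta)=2\|\im\zeta\|^2.
$$
So if $F\in\A$ satisfies \eqref{E:growth}, the entire function $F((\zeta\cdot\zeta)^{1/2})$ is bounded by $C(1+\|\zeta\|)^ke^{R\|\im\zeta\|}$. By the Paley-Wiener-Schwartz theorem (\cite{HormanderI}, Theorem~7.3.1), it is the transform of a distribution supported in the ball $\|x\|\leq R$.

We denote convolution with this distribution by $F(D)$. The map $F\mapsto F(D)$ is a unital homomorphism from $\A$ to the algebra of continuous linear operators on $\E$. We have $F(D)e^{i\lambda x_1}=F(\lambda)e^{i\lambda x_1}$ for $\lambda\in\mathbb C$, and by \eqref{E:FT},
$$
f*m^t_\alpha=\Gamma(\nu+1)\,j_\nu(tD)f.
$$

\section{The two-snapshot problem for the generalized EPD equation}\label{S:snapshot}

Let $r,s>0$. We call a pair of functions $g,h\in\E$ \emph{compatible} if $g*m^r_\alpha=h*m^s_\alpha$, and we look for $f\in\E$ with
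\begin{equation}\label{E:system}
f*m^s_\alpha=g,\qquad f*m^r_\alpha=h.
\end{equation}
The main theorem and its converse (\cite{WKGC}, Theorems~6.4 and 6.5) read as follows.

\begin{theorem}\label{T:main}
If $r/s$ is neither $j_\nu$-rational nor $j_\nu$-Liouville, then \eqref{E:system} has exactly one solution $f\in\E$ for every compatible pair $(g,h)$.
\end{theorem}

\begin{theorem}\label{T:converse}
If $r/s$ is $j_\nu$-rational or $j_\nu$-Liouville, then \eqref{E:system} has no solution in $\E$ for some compatible pair $(g,h)$.
\end{theorem}

Both will follow from the identity
\begin{equation}\label{E:key}
d(a,b)\,q_a(rz)\,q_b(sz)=s^2j_\nu(rz)\,q_b(sz)-r^2j_\nu(sz)\,q_a(rz),\qquad a,b\in Z,
\end{equation}
which holds because $d(a,b)=s^2(a^2-r^2z^2)-r^2(b^2-s^2z^2)$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $I=(j_\nu(rz),j_\nu(sz))$. By Lemma~\ref{T:SN} and dilation, $S_N(rz)$ and $S_N(sz)$ are invertible modulo $I$ for every $N\geq1$. Hence so is their product.

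Take $M$ as in \eqref{E:Dioph} and choose $N$ with $2N\geq M+2$. By \eqref{E:product}, the numbers $c_{ab}=(ab)^{-2N}/d(a,b)$ are absolutely summable over $Z\times Z$. Multiplying \eqref{E:key} by $c_{ab}$ and summing, we obtain
$$
S_N(rz)\,S_N(sz)=s^2j_\nu(rz)\sum_{a,b}c_{ab}\,q_b(sz)-r^2j_\nu(sz)\sum_{a,b}c_{ab}\,q_a(rz).
$$
Both sums on the right belong to $\A$ by \eqref{E:uniform}. The product $S_N(rz)S_N(sz)$ thus lies in $I$ and is invertible modulo $I$, so $1\in I$.

By Section~\ref{S:multipliers}, there are then $\Phi,\Psi\in\mathscr E'(\mathbb R^n)$ with
$$
m^r_\alpha*\Phi+m^s_\alpha*\Psi=\delta_0.
$$
The remaining step is the standard one, used also in \cite{WKGC}. Convolving with $f$ shows that any solution of \eqref{E:system} equals $h*\Phi+g*\Psi$. Conversely, if $f$ is this function, compatibility gives
\begin{align*}
f*m^s_\alpha&=g*m^r_\alpha*\Phi+g*m^s_\alpha*\Psi=g,\\
f*m^r_\alpha&=h*m^r_\alpha*\Phi+h*m^s_\alpha*\Psi=h.\qedhere
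\end{align*}
\end{proof}

The converse needs two further facts, neither of which was used above. First, $Z$ lies in a horizontal strip (\cite{Watson}, Secs.~7.21 and 15.53). Second, fix $\chi\in C_c^\infty(\mathbb R^n)$ equal to $1$ near the ball $\|x\|\leq r+s$. If $F\in\A$ satisfies \eqref{E:growth} with $R=r+s$, Fourier inversion gives
\begin{equation}\label{E:inversion}
F(D)f(0)=(2\pi)^{-n}\int_{\mathbb R^n}F(\|\xi\|)\,(\chi f)^\sim(\xi)\,d\xi,\qquad f\in\E.
\end{equation}
As in the treatment of Liouville times in \cite{GKCW}, the argument is functional analytic. Thanks to \eqref{E:key}, it covers the rational and the Liouville case together.

\begin{proof}[Proof of Theorem~\ref{T:converse}]
Suppose that \eqref{E:system} is solvable for all compatible pairs. By Lemma~\ref{T:denominators}, it suffices to deduce \eqref{E:Dioph}. The compatible pairs form a closed subspace of $\E\times\E$, and $f\mapsto(f*m^s_\alpha,f*m^r_\alpha)$ maps $\E$ continuously onto this Fr\'echet space. The map is therefore open. By \eqref{E:uniform} and \eqref{E:inversion},
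$$
p(f)=\sup_{a,b\in Z}|q_a(rD)q_b(sD)f(0)|
$$
is a continuous seminorm on $\E$. Hence there are a closed ball $K$ and constants $C,\ell$ such that each compatible pair has a solution $f$ with $p(f)\leq C(\|g\|_{C^\ell(K)}+\|h\|_{C^\ell(K)})$.

For $b\in Z$, the pair $g=0$, $h=e^{ibx_1/s}$ is compatible. Since $\im b$ is bounded, it has a solution $f_b$ with $p(f_b)\leq C'|b|^\ell$, where $C'$ does not depend on $b$. Replace $z$ by $D$ in \eqref{E:key}, apply both sides to $f_b$, and evaluate at the origin. This gives
$$
\frac{s^2|q_b(b)|}{|\Gamma(\nu+1)|}\leq|d(a,b)|\,p(f_b)\leq C'|b|^\ell\,|d(a,b)|\qquad\text{for all }a\in Z.
$$
Finally, $q_b(b)=j_{\nu+1}(b)/4$ by \eqref{E:recurrence}. By Lemma~\ref{T:Wronskian}, there is a $V\in\A$ with $Vj_{\nu+1}=1$ on $Z$, and $V$ grows at most polynomially on $Z$. So $|q_b(b)|\geq c|b|^{-k}$ for some $c,k>0$, and \eqref{E:Dioph} follows.
\end{proof}

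\begin{remark}
Solutions of \eqref{E:system} are still unique when $r/s$ is $j_\nu$-Liouville (\cite{Zalcman}; \cite{WKGC}, Theorem~6.1), and this too follows from \eqref{E:key}. Assume only that $r/s$ is not $j_\nu$-rational, so that no $d(a,b)$ vanishes, and let $f*m^r_\alpha=f*m^s_\alpha=0$. Then $q_a(rD)q_b(sD)f=0$ for all $a,b\in Z$. Multiply by $(ab)^{-2}$ and sum, using \eqref{E:uniform} and dominated convergence in \eqref{E:inversion} for each translate of $f$. The result is $S_1(rD)S_1(sD)f=0$. Since $S_1(rz)S_1(sz)$ is invertible modulo $(j_\nu(rz),j_\nu(sz))$, we conclude that $f=0$.
\end{remark}

\end{document}
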